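\documentclass[a4paper,11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pb}{\overline P}
\newcommand{\un}{\underline}
\newcommand{\sm}{{\rm sm}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spl}{Spl}
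\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\N}{N}

\begin{document}

\title{Fine compactified Picard schemes and N\'eron models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melo and Viviani proved that the fine compactified Jacobians of a regular smoothing of a nodal curve have the N\'eron model of the Jacobian as their smooth locus.
We extend this theorem to varieties of any dimension, allowing special fibers that are non-reduced and arbitrarily singular.
We compactify the Picard variety by projective fine moduli schemes of sheaves, and we prove that in residue characteristic zero their smooth locus is always the N\'eron model.
In residue characteristic $p>0$ we find the exact range of validity: the theorem holds for all families whose Picard variety becomes semistable over a given Galois extension $K'$ if and only if the absolute ramification index of $K'$ is less than $p-1$.
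We also find the exact range in which it holds after normalization, and we prove it in every characteristic for degenerations of tamely ramified abelian varieties.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\begin{nota}{\it Motivation}

The Picard variety of a smooth projective variety over a discretely valued field can be extended over the valuation ring in two ways. The N\'eron model is canonical and smooth, but it is rarely proper. A moduli space of sheaves on a model of the variety can be proper, but it is singular and depends on choices. One would like the second to be a compactification of the first.

For curves this has a long history. After work of Oda--Seshadri \cite{OS}, Caporaso \cite{Cap} and Busonero \cite{Bus}, Melo and Viviani \cite[Thm.~3.1]{MV} proved that, for a regular smoothing of a nodal curve, the smooth locus of each of Esteves's fine compactified Jacobians \cite{Est} is the N\'eron model. Kass \cite{Kas} extended this to all regular families of geometrically reduced curves over a Dedekind scheme. His theorem also applies to non-reduced curves, once a proper fine moduli space is given. For nodal curves, Viviani \cite{Viv}, building on Pagani--Tommasi \cite{PT}, classified the fine compactified Jacobians with this property.

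In higher dimension, the earlier work that we know of concerns line bundles only. P\'epin \cite{Pep}, generalizing Raynaud \cite{Ray70}, recovered the N\'eron model from the Picard functor of a regular or semi-factorial model by taking a separated quotient and then a group smoothening. Akeyr \cite{Ake} studied separated quotients for semistable families, and Chowdhury \cite{Cho} constructed semistable limits of line bundles under combinatorial restrictions on the special fiber. The main new difficulty in higher dimension is that line bundles can be obstructed, so that they need not be smooth points of the moduli space.
\end{nota}

\begin{nota}{\it Results}

Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$ of characteristic $p\geq 0$, and let $B=\Spec R$. A \emph{regular degeneration} is a flat projective morphism $f:\X\to B$ such that $\X$ is regular, $\X_K$ is smooth and geometrically connected, and the multiplicities of the components of $\X_k$ have greatest common divisor $1$. The last condition holds if $f$ has a section, as in \cite{MV}. Without it no line bundle on $\X$ is stable (Remark \ref{R:gcd}).

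Let $A$ be the Picard variety of $\X_K$ and let $P\subset \Pic_{\X_K/K}$ be a torsor under $A$. For curves, $P=\Pic^d\X_K$. Polarizations and stability are defined in \ref{S:pol}. Our first result is proved in Theorems \ref{T:exist} and \ref{T:zero}.

\begin{mainthm}\label{A}
Let $f$ be a regular degeneration of any relative dimension and let $\un q$ be a general polarization.
\begin{enumerate}[(i)]
\item The schematic closure $\Pb(\un q)$ of $P$ in the moduli space of $\un q$-stable sheaves is flat and projective over $B$, and it carries a universal sheaf.
\item If $p=0$, the $B$-smooth locus of $\Pb(\un q)$ is the N\'eron model of $P$. It is the locus of line bundles in $\Pb(\un q)$, and it is open in the whole moduli space.
\end{enumerate}
\end{mainthm}

Quasistability with respect to a section and an arbitrary polarization is a special case (Remark \ref{R:quasi}). In any characteristic, we say that $f$ is \emph{of N\'eron type} if the smooth locus of $\Pb(\un q)$ is the N\'eron model, and \emph{almost of N\'eron type} if this holds for the normalization of $\Pb(\un q)$. We show that these properties depend only on $\X_K$, provided that we exclude the trivial case $P(K)=\emptyset$ (Theorem \ref{T:crit} and Corollary \ref{C:model}). Families of curves are always of N\'eron type.

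One would like to remove the hypothesis $p=0$ from Theorem \ref{A}. This is impossible over every $R$ with $p>0$. The next theorem identifies the obstruction. Here $\N(-)$ denotes the N\'eron model.

\begin{mainthm}\label{B}
For an abelian variety $A$ over $K$, the following are equivalent:
\begin{enumerate}[(i)]
\item every regular degeneration with Picard variety $A$ is of N\'eron type (resp.\ almost of N\'eron type);
\item the same holds for every such degeneration of relative dimension $2$;
\item for every abelian variety $V\supset A$, the map $\N(A)\to \N(V)$ is a closed immersion (resp.\ is quasi-finite).
\end{enumerate}
\end{mainthm}

This leads to optimal bounds.

\begin{mainthm}\label{C}
Let $p>0$, let $K'/K$ be a finite Galois extension, and let $e'\leq\infty$ be the valuation of $p$ in $K'$. Consider all regular degenerations over $B$ whose Picard variety has semi-abelian reduction over $K'$.
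\begin{enumerate}[(i)]
\item They are all of N\'eron type if and only if $e'<p-1$.
\item They are all almost of N\'eron type if and only if $K'=K$ or $e'\leq p-1$.
\end{enumerate}
\end{mainthm}

If $\X_K$ is itself an abelian variety, tameness suffices.

\begin{mainthm}\label{D}
Let $A$ be an abelian variety that has semi-abelian reduction over a tame extension of $K$, as is always the case if $p=0$ or $p>2\dim A+1$. Then every regular projective model of $A^\vee$ is of N\'eron type. In particular, $\N(A)$ is the smooth locus of a projective fine compactified Picard scheme.
\end{mainthm}

Several of the methods are borrowed. The construction of $\Pb(\un q)$ combines the moduli spaces of Simpson and Langer with Langton's algorithm, and encodes the polarization in a vector bundle as Esteves does. The argument that sections of the compactification are line bundles, and its use in place of combinatorics, follow Kass. The role of the closure of $A$ in the Picard space comes from Raynaud and P\'epin. The bound $p-1$ comes from Raynaud's theory of finite flat group schemes. Our counterexamples build on examples of Serre and Raynaud, see \cite[\S7.5]{BLR} and, for smooth families, \cite[\S4.2]{Ray79}.
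\end{nota}

\begin{nota}{\it Outline of the paper}

Section \ref{Sec1} fixes the notation. In Section \ref{Sec2} we construct $\Pb(\un q)$. In Section \ref{Sec3} we give criteria for being of N\'eron type and complete the proof of Theorem \ref{A}. Sections \ref{Sec4}, \ref{Sec5} and \ref{Sec6} contain the proofs of Theorems \ref{B}, \ref{C} and \ref{D}.
\end{nota}

\begin{nota}{\it Further questions}

We do not describe the boundary of $\Pb(\un q)$. For nodal curves it has a stratification indexed by partial normalizations, which shows that the N\'eron model is dense in the special fiber \cite[Thm.~4.1]{MV}. We make no such claim in general.

\begin{question}
For which $f$ and $\un q$ is the N\'eron model dense in the special fiber of $\Pb(\un q)$?
\end{question}

We also leave aside imperfect residue fields, which Kass allows for curves.
\end{nota}

\section{Preliminaries and notations}\label{Sec1}

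We keep $R,K,k,p,B$ as above and fix a uniformizer $\pi$. For a finite extension $K'/K$ we write $R'$ for the valuation ring and $\pi'$ for a uniformizer. The subscript ``sm'' denotes the locus that is smooth over $B$.

Two remarks on a flat $B$-space $S$ will be used without comment. Two morphisms from $S$ to a separated $B$-space are equal if they agree on $S_K$. A morphism from $S$ factors through a closed subspace if its restriction to $S_K$ does.

\begin{nota}\emph{Picard torsors and simple sheaves}\label{S:spl}

Let $f:\X\to B$ be a regular degeneration of relative dimension $n\geq 1$, with special fiber $X=\sum_{i=1}^\gamma m_iX_i$. A \emph{vertical divisor} is an integral combination of the $X_i$. The \emph{Picard variety} of $f$ is the abelian variety $A=(\Pic^0_{\X_K/K})_{\rm red}$, and $g$ is its dimension. A \emph{Picard torsor} is a closed subscheme $P\subset\Pic_{\X_K/K}$ that is a torsor under $A$.

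Let $\Spl_f$ be the moduli space of simple sheaves of pure dimension $n$ on the fibers of $f$. It is a quasi-separated algebraic space, locally of finite type over $B$ \cite[Thm.~7.4]{AK}. Since $\gcd(m_i)=1$, we have $H^0(X,\cO_X)=k$ by \cite[Thm.~7.2.1]{Ray70}. Hence the relative Picard space $\Pic_f$ is an open subspace of $\Spl_f$.

There is a universal sheaf over $\Pic_f$ and over the closure of $P$ in $\Spl_f$. Indeed, by lifting a regular system of parameters at a general point of $X_i$ we get a subscheme $Z_i\subset \X$, finite and flat of degree $m_i$ over $B$. The sheaf $\cO_{Z_i}$ is perfect on $\X$. Over the loci in question, $\F\mapsto\det Rf_*(\F\otimes^L\cO_{Z_i})$ is a line bundle of weight $m_i$ on the $\mathbb G_m$-gerbe of simple sheaves. A suitable tensor product of these has weight $1$, so the gerbe is trivial.

The following definition is modelled on \cite{PT}.

\begin{defi}\label{D:fine}
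A \emph{fine compactified Picard space} of $P$ is an open subspace $\Pb$ of the schematic closure of $P$ in $\Spl_f$ which contains $P$ and is proper over $B$.
\end{defi}

Such a $\Pb$ is flat over $B$, with generic fiber $P$. Its normalization $\Pb^\nu$ is finite over it.

We denote by $G_f$ the schematic closure of $A$ in $\Pic_f$. It is a flat group space over $B$, in general not separated, whose special fiber is a group scheme of dimension $g$. For a group space $G$ over $B$ with connected generic fiber, $G^0$ is the open subgroup obtained by removing the non-identity components of $G_k$.
\end{nota}

\begin{nota}\emph{N\'eron models}

A torsor $P$ under an abelian variety has a N\'eron model $\N(P)$, and $\N(P)=P$ if $P(K)=\emptyset$ \cite[6.5/4]{BLR}. By descent, the N\'eron mapping property also holds for smooth algebraic spaces and stacks over $B$.

\begin{fact}\label{F:ner}
Let $A$ be an abelian variety over $K$ and let $K'/K$ be a finite extension.
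\begin{enumerate}[(i)]
\item\label{F:res} \cite[\S7.6]{BLR} Weil restriction preserves closed immersions and unramified morphisms. If $K'/K$ is separable and $A'$ is an abelian variety over $K'$, then $\N(\Res_{K'/K}A')=\Res_{R'/R}\N(A')$.
\item\label{F:edi} \cite[Thm.~4.2]{Edi} If $K'/K$ is tame, then $\N(A)\to\Res_{R'/R}\N(A_{K'})$ is a closed immersion.
\item\label{F:bc} \cite[7.4/4]{BLR} If $A$ has semi-abelian reduction, then $\N(A_{K'})^0=\N(A)^0\otimes_RR'$.
\item\label{F:ex} \cite[7.5/4]{BLR} Suppose that $p>0$ has valuation less than $p-1$ in $K$ and that $A$ has semi-abelian reduction. Then $\N(A)\to\N(V)$ is a closed immersion for every abelian variety $V\supset A$.
\end{enumerate}
\end{fact}
\end{nota}

\begin{nota}\emph{Polarizations and stability}\label{S:pol}

Fix an $f$-very ample line bundle $H$. For a coherent sheaf $F$ on a geometric fiber of $f$, put
\[
\chi_H(F)=\sum_{j=0}^{n-1}(-1)^j\binom{n-1}{j}\chi(F\otimes H^{-j}).
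\]
If the Hilbert polynomial of $F$ is $a_0t^n/n!+a_1t^{n-1}/(n-1)!+\cdots$, then
\begin{equation}\label{E:hilb}
\chi_H(F)=a_1-\tfrac{n-1}{2}\,a_0 .
\end{equation}
In particular, if $\dim F<n$ then $\chi_H(F)\geq0$, with equality only if $\dim F\leq n-2$.

For $F$ on the special fiber, let $r_i(F)$ be its length at the generic point of $X_i$. Put $\un r(F)=(r_i(F))$ and $\un m=(m_i)$. For a line bundle $L$ we have
\begin{equation}\label{E:twist}
\chi_H(F\otimes L)=\chi_H(F)+\sum_i r_i(F)\,(L\cdot H^{n-1}\cdot X_i).
\end{equation}

\begin{defi}
A \emph{polarization} for $P$ is a vector $\un q\in\Q^\gamma$ with $\sum m_iq_i=\chi_H(L)$ for $L\in P(\overline K)$. It is \emph{general} if $\sum r_iq_i\notin\Z$ for every integer vector $0\leq \un r\leq \un m$ other than $0$ and $\un m$. Put
\[
\beta(F)=\beta_{\un q}(F)=\chi_H(F)-\sum_i q_i\,r_i(F).
\]
A sheaf $F$ of pure dimension $n$ on $X$, with $\un r(F)=\un m$ and $\beta(F)=0$, is \emph{$\un q$-stable} if $\beta(M)<0$ for every subsheaf $M\subset F$ with $\un r(M)\neq 0,\un m$.
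\end{defi}

The function $\beta$ is additive in exact sequences. Since $\gcd(m_i)=1$, none of the vectors $\un r$ above is proportional to $\un m$. So the general polarizations form the complement of a locally finite union of hyperplanes in the space of polarizations.

\begin{remark}\label{R:quasi}
Let $\un q$ be any polarization and let $\sigma$ be a section meeting $X_1$, so that $m_1=1$. For a small rational $\epsilon>0$, put $q'_i=q_i-\epsilon$ for $i>1$ and $q_1'=q_1+\epsilon\sum_{i>1}m_i$. Then $\un q'$ is general. Stability for $\un q'$ means that $\beta_{\un q}(M)\leq 0$ for all non-zero $M\subset F$, with strict inequality when $r_1(M)=0$. For a nodal curve this is the $\sigma$-quasistability of \cite{Est,MV}, for the polarization which in the notation of \cite{MV} takes the value $q_i+\frac12\deg_{X_i}\omega_X$ on $X_i$.
\end{remark}

\begin{remark}\label{R:gcd}
Suppose instead that $X=mD$ with $m>1$, and let $L$ be a line bundle on $\X$ with $L_K\in P$. Then $L|_X$ has a filtration with quotients $L(-jD)|_D$ for $0\leq j<m$. By \eqref{E:twist} these all have the same $\beta$, which must be $0$. So $L|_X$ is not stable for any polarization.
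\end{remark}
\end{nota}

\section{Existence of fine compactified Picard schemes}\label{Sec2}

We use the following special case of the theory of modules over sheaves of rings of differential operators.

\begin{fact}[{\cite[Thm.~4.7]{Sim}, \cite[Thm.~1.1]{Lan}}]\label{F:simp}
Let $E$ be a vector bundle on $\X$ and let $\Lambda=\mathcal End(E)$, filtered by $\Lambda_0=\cO_\X$ and $\Lambda_1=\Lambda$. The Gieseker stable $\Lambda$-modules with a fixed Hilbert polynomial on the geometric fibers of $f$ form an open and bounded family. They have a coarse moduli scheme which is quasi-projective over $B$.
\end{fact}

\begin{thm}\label{T:exist}
Let $P$ be a Picard torsor and let $\un q$ be a general polarization for $P$. Let $\Pb(\un q)$ consist of $P$ and of the $\un q$-stable sheaves in the closure of $P$ in $\Spl_f$. Then $\Pb(\un q)$ is a fine compactified Picard space, and it is projective over $B$.
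\end{thm}

\begin{proof}
\un{STEP I: $\Pb(\un q)$ is open in the closure of $P$ and quasi-projective.}

Since $X$ is connected, Zariski's lemma shows that the symmetric matrix $(X_i\cdot X_j\cdot H^{n-1})$ has kernel $\Q\un m$. Also $\sum m_i(H^n\cdot X_i)>0$. So there is a rational combination $D$ of $H$ and the $X_j$ with $D\cdot H^{n-1}\cdot X_i=-q_i$ for all $i$. Choose $l>0$ with $lD$ integral and put $E=\cO_\X^{\,l-1}\oplus\cO_\X(lD)$. By \eqref{E:twist},
\[
\chi_H(F\otimes E)=l\,\beta(F)
\]
for every coherent sheaf $F$ on $X$.

The functor $F\mapsto F\otimes E$ is an equivalence from sheaves to $\Lambda$-modules. Let $F$ be pure of dimension $n$, with $\un r(F)=\un m$ and $\beta(F)=0$. Since $\un q$ is general, $\beta(M)\neq0$ whenever $M\subset F$ and $\un r(M)\neq0,\un m$. By \eqref{E:hilb}, it follows that $F$ is $\un q$-stable if and only if $F\otimes E$ is a Gieseker stable $\Lambda$-module.

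Let $\mathcal M\subset\Spl_f$ be the locus of those $F$ for which $F\otimes E$ is a stable $\Lambda$-module with the Hilbert polynomial of $L\otimes E$, where $L\in P(\overline K)$. It contains $P$. By Fact \ref{F:simp}, it is open, of finite type, and quasi-finite over a quasi-projective scheme. It is also separated. Indeed, given two stable families over a discrete valuation ring, an isomorphism of their generic fibers can be rescaled so that it extends and is non-zero on the special fibers, and it is then an isomorphism. So $\mathcal M$ is quasi-projective by Zariski's Main Theorem.

Let $K'/K$ be finite and let $\F$ be an $R'$-flat coherent sheaf on $\X_{R'}$ whose generic fiber lies in $P$. The local ring $O$ of $\X_{R'}$ at the generic point of $X_i$ is a one-dimensional domain, over which $\F$ is torsion-free of rank one. Hence $r_i(\F_k)=\operatorname{length}(O/\pi')=m_i$, and $\beta(\F_k)=0$ by flatness. Therefore $\Pb(\un q)$ is the closure of $P$ in $\mathcal M$.

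\un{STEP II: $\Pb(\un q)$ is proper.}

Every closed point of a projective closure of $\Pb(\un q)$ is the specialization of a closed point of $P$. So it suffices to show that each $L\in P(K')$, with $K'/K$ finite, has a flat extension to $\X_{R'}$ with $\un q$-stable special fiber. We follow Langton's algorithm, as in \cite[Thm.~2.B.1]{HL}.

Let $\F_0$ be the dual of a coherent extension $\mathcal E$ of $L^{-1}$. It is flat over $R'$. Its special fiber embeds in $\mathcal Hom(\mathcal E,\cO_X)$, so it is pure.

Suppose that we have a flat extension $\F_j$ with pure special fiber $F_j$. On subsheaves of $F_j$ the function $\beta$ is bounded above and takes values in $\frac1l\Z$. Let $b_j\geq 0$ be its maximum. If $b_j=0$, then $F_j$ is stable and we are done, so assume $b_j>0$. By additivity, the subsheaves with $\beta=b_j$ are closed under sums, so there is a largest one, $M_j$. Every non-zero subsheaf of $Q_j=F_j/M_j$ has $\beta<0$. In particular $Q_j$ is pure of dimension $n$.

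Put $\F_{j+1}=\ker(\F_j\to Q_j)$. There is an exact sequence
\[
0\to Q_j\xrightarrow{\ \pi'\ } F_{j+1}\to M_j\to 0,
\]
so $F_{j+1}$ is pure. Moreover
\[
b_{j+1}\leq\beta(M_{j+1}\cap Q_j)+b_j\leq b_j,
\]
and $b_{j+1}=b_j$ forces $M_{j+1}\cap Q_j=0$.

Suppose that the process never stops. For large $j$ the number $b_j$ is constant, so the maps $M_{j+1}\to M_j$ and $Q_j\to Q_{j+1}$ are injective, with the same cokernel. For large $j$ this cokernel has $\un r=0$ and $\beta=0$, hence dimension at most $n-2$. The $Q_j$ then form an increasing chain in their common reflexive hull \cite[\S1.1]{HL}. So $\pi':Q_j\to Q_{j+1}$ is an isomorphism for all $j\geq j_0$, say.

Since $Q_j=\F_j/\F_{j+1}$, the sheaves $\F_{j_0}/\F_{j_0+h}$ form a compatible system of quotients of $\F_{j_0}$, flat over $R'/\pi'^h$. By Grothendieck's existence theorem, $\F_{j_0}$ has an $R'$-flat quotient with special fiber $Q_{j_0}$. Its generic fiber is a quotient of $L$ whose coefficient $a_0$ lies strictly between $0$ and $a_0(L)$. This is impossible for a line bundle on an integral variety.
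\end{proof}

\section{Fine compactified Picard spaces and N\'eron models}\label{Sec3}

In this section $\Pb$ is any fine compactified Picard space of a Picard torsor $P$, and $U=\Pb\cap\Pic_f$ is its open locus of line bundles. The first lemma is the analogue of the key step in \cite{Kas}.

\begin{lemma}\label{L:sec}
We have $\Pb(R)=U(R)$. Consequently $\Pb_\sm\subset U$.
\end{lemma}

\begin{proof}
A section of $\Pb$ is an $R$-flat sheaf $\F$ on $\X$, with $\F_K$ invertible and $\F_k$ pure of dimension $n$. It is torsion-free of rank one, and it has depth at least $2$ at each non-generic point of $X$. So it is reflexive, and therefore invertible because $\X$ is regular. The second assertion follows since every $k$-point of $\Pb_\sm$ lifts to a section.
\end{proof}

\begin{lemma}\label{L:ext}
Let $S$ be a smooth $B$-scheme of finite type. Every $B$-morphism $S_K\to\Pic_f$ extends to $S$. If $S_k$ is irreducible, two extensions differ by $\cO_\X(D)$ for a vertical divisor $D$.
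\end{lemma}

\begin{proof}
By \ref{S:spl}, morphisms to $\Pic_f$ are given by line bundles, up to pull-backs from the source. The schemes $S$ and $\X\times_BS$ are regular, so line bundles extend from their generic fibers. If $S_k$ is irreducible, the prime divisors in the special fiber of $\X\times_BS$ are the $X_i\times S_k$.
\end{proof}

Thus the identity of $A$ has a unique extension $s:\N(A)^0\to G_f$ that preserves the zero section. Uniqueness over $\N(A)^0\times_B\N(A)^0$ shows that $s$ is a homomorphism. We denote its special fiber by
\[
\rho_f:\N(A)^0_k\longrightarrow\Pic^0(X).
\]

\begin{prop}\label{P:iota}
The identity of $P$ extends to a morphism $\iota:\N(P)\to U$. Identify a component of $\N(P)_k$ with $\N(A)_k^0$ by a translation. Then on this component $\iota$ is, locally on the source, a translate of $\rho_f$.
\end{prop}

\begin{proof}
Extend $P\to \Pic_f$ to a morphism $t:\N(P)\to\Pic_f$. For a vertical divisor $D$, let $t_D=t\otimes\cO_\X(D)$. It factors through the closure of $P$, so $N_D=t_D^{-1}(\Pb)$ is an open subscheme of $\N(P)$ containing $P$.

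Every $k$-point of $\N(P)$ lifts to a section $a$. By properness and Lemma \ref{L:sec}, $a_K$ extends to a section of $U$, and by Lemma \ref{L:ext} this section is $t_D(a)$ for some $D$. Hence the $N_D$ cover $\N(P)$. The maps $t_D:N_D\to U$ agree on $P$ and $U$ is separated, so they glue.

The last assertion follows from Lemma \ref{L:ext}, applied to $s$ and to the map $x\mapsto t_D(a+x)\otimes t_D(a)^{-1}$ on $\N(A)^0$.
\end{proof}

If $P(K)=\emptyset$, then $\Pb_\sm$, $(\Pb^\nu)_\sm$ and $\N(P)$ are all equal to $P$. In the remaining case we have the following criteria.

\begin{thm}\label{T:crit}
Assume $P(K)\neq\emptyset$. The following are equivalent:
\begin{enumerate}[(a)]
\item the identity of $P$ extends to an isomorphism $\N(P)\cong\Pb_\sm$;
\item $\Pb_\sm$ meets the special fiber;
\item $G_f$ is smooth over $B$;
\item the identity of $A$ extends to a morphism $G_f^0\to\N(A)$.
\end{enumerate}
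In this case $\Pb_\sm=U$. The following are also equivalent:
\begin{enumerate}
\item[(a$'$)] the identity of $P$ extends to an isomorphism $\N(P)\cong(\Pb^\nu)_\sm$;
\item[(b$'$)] $(\Pb^\nu)_\sm$ meets the special fiber;
\item[(c$'$)] $\rho_f$ has finite kernel.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{L:sec}, $\Pb(R)$ contains a line bundle. After tensoring with its inverse, we may assume that $P=A$ and that $\Pb$ contains the zero section. Then $U$ is open in $G_f$.

The implications (a)$\Rightarrow$(b) and (a$'$)$\Rightarrow$(b$'$) are clear, and (c)$\Rightarrow$(d) is the N\'eron mapping property.

(b)$\Rightarrow$(c): By Lemma \ref{L:sec}, the group scheme $(G_f)_k$ has a smooth point. So it is smooth, and $G_f$ is flat.

(c)$\Rightarrow$(a): The space $U$ is smooth, so $U=\Pb_\sm$ and the identity of $A$ extends to $U\to\N(A)$. This map is inverse to $\iota$, because both spaces are flat and separated.

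(d)$\Rightarrow$(c): The composite $U\cap G_f^0\to\N(A)\xrightarrow{\iota}U$ is the inclusion. So the tangent space of $(G_f)_k$ at the origin injects into that of $\N(A)_k$. Its dimension is therefore at most $g=\dim(G_f)_k$.

(b$'$)$\Rightarrow$(c$'$): The N\'eron mapping property gives a map $(\Pb^\nu)_\sm\to\N(A)$. Its composite with $\iota$ is the normalization map, which is quasi-finite. Hence $\iota(\N(A)_k)$ has dimension $g$. By Proposition \ref{P:iota}, so does the image of $\rho_f$.

(c$'$)$\Rightarrow$(a$'$): By Proposition \ref{P:iota}, $\iota$ is quasi-finite. It lifts to a quasi-finite, separated and birational morphism $\N(A)\to\Pb^\nu$, which is an open immersion by Zariski's Main Theorem. Every $k$-point of $(\Pb^\nu)_\sm$ lifts to a section. This section lies in $\N(A)$, because its generic point extends to a section of $\N(A)$ and $\Pb^\nu$ is separated.
\end{proof}

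Conditions (c) and (c$'$) involve neither $P$ nor $\Pb$. This justifies the terminology of the Introduction: $f$ is \emph{of N\'eron type} if (c) holds, and \emph{almost of N\'eron type} if (c$'$) holds. The first property implies the second.

\begin{thm}\label{T:zero}
Assume that $p=0$, or that $h^1(X,\cO_X)=g$. Then, for every Picard torsor $P$ and every fine compactified Picard space $\Pb$ of $P$, we have
\[
\N(P)\cong\Pb_\sm=U,
\]
and $U$ is open in $\Spl_f$.
\end{thm}

\begin{proof}
The group scheme $(G_f)_k$ is smooth. If $p=0$, this is Cartier's theorem. In the other case it holds because the tangent space at the origin lies in $H^1(X,\cO_X)$. So Theorem \ref{T:crit} gives the displayed equalities when $P(K)\neq\emptyset$.

We next check that $p=0$ implies $h^1(X,\cO_X)=g$. The $R$-modules $H^i(\X,\omega_{\X/B})$ are torsion-free by Koll\'ar's injectivity theorem, in the form proved by Murayama for $\Q$-schemes \cite[Thm.~B]{Mur}, applied to the principal divisor $X$. By duality all the $H^i(\X,\cO_\X)$ are free. Hence $h^1(X,\cO_X)=h^1(\X_K,\cO_{\X_K})=g$.

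In both cases, then, the fibers of $\Pic_f$ are smooth of dimension $g$. The locally closed subspace $U\subset\Pic_f$ is flat, with fibers of pure dimension $g$. So its inclusion is an open immersion on each fiber, hence an open immersion. In particular $U$ is smooth, and $U=\Pb_\sm$ by Lemma \ref{L:sec}. This also settles the case $P(K)=\emptyset$.
\end{proof}

\begin{remark}
\noindent
\begin{enumerate}[(i)]
\item If $n=1$, then $h^1(X,\cO_X)=g$ in every characteristic. With Remark \ref{R:quasi}, this recovers \cite[Thm.~3.1]{MV}. There $R$ is only assumed to be Henselian, but the statement can be checked over the completion \cite[7.2/1]{BLR}.
\item By \eqref{E:twist}, tensoring with $\Pic^0(X)$ preserves stability. So $\N(A)^0$ acts on $\Pb(\un q)$ through $s$, and $\iota$ is equivariant.
\end{enumerate}
\end{remark}

\section{Comparing regular degenerations and abelian subvarieties}\label{Sec4}

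For an inclusion of abelian varieties $A\subset V$, let $G_V$ be the schematic closure of $A$ in $\N(V)$. We prove Theorem \ref{B} by showing that every $G_f$ maps to some $G_V$, and that every $G_V$ maps to some $G_f$. We need the following standard Lefschetz property.

\begin{lemma}\label{L:lef}
Let $T$ be a smooth, projective, geometrically connected $K$-variety of dimension at least $2$. Let $T'\subset T$ be a smooth hypersurface section of large degree $d$. Then the restriction map of Picard varieties is a closed immersion, and it is an isomorphism if $\dim T\geq3$.
\end{lemma}

\begin{proof}
We may work over $\overline K$. By duality and Serre vanishing, for large $d$ we have $H^1(T,L(-d))=0$ for all $L\in\Pic^0(T)$. Taking $L=\cO_T$, we see that restriction is injective on Lie algebras. If $L|_{T'}$ is trivial, then $L$ has a non-zero section, so it is trivial. Thus the kernel is trivial. If $\dim T\geq 3$, the two Picard varieties have the same dimension by the weak Lefschetz theorem for $\ell$-adic $H^1$.
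\end{proof}

Since $K$ is infinite, such a $T'$ exists by Bertini's theorem, and it can be chosen through a given rational point.

\begin{prop}\label{P:curve}
Let $f$ be a regular degeneration with Picard variety $A$. There are a Jacobian $J\supset A$ and a morphism $G_f\to G_J$ extending the identity of $A$.
\end{prop}

\begin{proof}
By Lemma \ref{L:lef}, there is a smooth geometrically connected curve $Y\subset\X_K$ such that $A$ embeds in its Jacobian $J$. Let $\mathcal Y\subset\X$ be the closure of $Y$. The stack of line bundles of degree $0$ on the fibers of $\mathcal Y\to B$ is smooth over $B$, since the fibers are curves. So the map from its generic fiber to $J$ extends to a morphism to $\N(J)$. Restricting the universal line bundle on $\X\times_BG_f$ to $\mathcal Y\times_BG_f$ gives a morphism $G_f\to\N(J)$, and this factors through $G_J$.
\end{proof}

For the converse we need two more known results.

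\begin{fact}[Godeaux--Serre, see {\cite[\S4.2]{Ray79}}]\label{F:GS}
For every finite group $\Gamma$ there is a smooth complete intersection $\mathcal Z\to B$ of relative dimension $2$ on which $\Gamma$ acts freely.
\end{fact}

\begin{fact}[Cossart--Piltant]\label{F:CP}
Let $\X_0$ be a flat projective $B$-scheme whose generic fiber is a smooth surface. There is a regular flat projective $B$-scheme $\X$ with a morphism $\X\to\X_0$ that is an isomorphism on generic fibers.
\end{fact}

Indeed, \cite[Thm.~1.1]{CP19} gives a proper resolution $\X_1\to\X_0$ that is an isomorphism over the regular locus. By Chow's lemma, the blow-up $\X_2$ of some ideal of $\X_1$ cosupported on the special fiber is projective over $B$. By \cite[Prop.~4.4]{CP08}, this ideal becomes invertible after blow-ups of $\X_1$ with regular centers in the special fiber. The result is regular and projective over $\X_2$.

\begin{prop}\label{P:real}
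Let $A\subset V$ be abelian varieties over $K$. There are a regular degeneration $f$ of relative dimension $2$, with a section and with Picard variety $A$, and a morphism $G_V\to G_f$ extending the identity of $A$.
\end{prop}

\begin{proof}
\un{STEP I: We make $A$ a component of the fixed locus of a finite group.}

Let $C\subset V$ be a complement of $A$ up to isogeny. Then $\Delta=A\cap C$ is a finite group scheme, killed by some integer $m\geq2$, and $V=(A\times C)/\Delta$ for the embedding $x\mapsto(x,-x)$. Let $D$ be the kernel of the sum map $C^m\to C$, and let $\Gamma=\Z/m\Z$ act on $D$ by cyclic permutations. The closed immersion
\[
\delta:C\to D,\qquad c\mapsto(c,\dots,c,(1-m)c)
\]
sends $\Delta$ into the fixed locus of $\Gamma$. Put
\[
W=(A\times D)/\Delta,
\]
where $\Delta$ is embedded by $x\mapsto(x,-\delta(x))$.

The abelian variety $W$ contains $A$, and $\Gamma$ acts on $W$ fixing $A$ pointwise. The map $\mathrm{id}\times\delta$ induces a homomorphism $V\to W$ which is the identity on $A$. The endomorphism $\sum_{\tau\in\Gamma}\tau$ vanishes on $W/A=D/\delta(\Delta)$, so $(W/A)^\Gamma$ is killed by $m$. Hence $\dim W^\Gamma=\dim A$.

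\un{STEP II: We construct the generic fiber.}

Let $\Gamma$ act on $W^\vee$ by the contragredient action. The Poincar\'e bundle $\mathcal P$ on $W^\vee\times W$, rigidified at the origin, is then $\Gamma$-linearized. Take $\mathcal Z$ as in Fact \ref{F:GS}, choose $z\in\mathcal Z(R)$, and put
\[
T=(W^\vee\times\mathcal Z_K)/\Gamma .
\]
This is a smooth, projective, geometrically connected variety with a rational point and a map to $\mathcal Z_K/\Gamma$.

The pull-back of $\mathcal P$ to $W^\vee\times\mathcal Z_K\times A$ descends to $T\times A$. It defines a homomorphism $j$ from $A$ to the Picard variety $A_T$ of $T$. Composing $j$ with the pull-back to $W^\vee\times\{z_K\}$ gives the inclusion $A\subset W$, so $j$ is a closed immersion.

On the other hand $H^1(\mathcal Z_K,\cO)=0$, so the Picard variety of $W^\vee\times\mathcal Z_K$ is $W$. The pull-back $A_T\to W$ has finite kernel, as one sees by taking norms, and its image lies in $W^\Gamma$. Thus $\dim A_T\leq\dim A$, and $j$ is an isomorphism. By Lemma \ref{L:lef}, $T$ contains a smooth surface $S$ with a rational point and with Picard variety $A$.

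\un{STEP III: We construct the model and the morphism.}

Take a projective model of $S$, and let $\X_0$ be the closure of $S$ in its product with $\mathcal Z/\Gamma$. By Fact \ref{F:CP}, $S$ has a regular projective model $f:\X\to B$ with a morphism $\X\to\mathcal Z/\Gamma$. The rational point gives a section, so $f$ is a regular degeneration.

Let $\widetilde\X\to\X$ be the pull-back of the \'etale $\Gamma$-torsor $\mathcal Z\to\mathcal Z/\Gamma$. Its generic fiber maps equivariantly to $W^\vee$. The group $\Gamma$ acts on $\N(W)$, which is quasi-projective \cite[6.4/1]{BLR}, so we can form
\[
\mathcal T=(\widetilde\X\times_B\N(W))/\Gamma .
\]
This scheme is smooth over $\X$, hence regular. The pull-back of $\mathcal P$ descends to $\mathcal T_K$, and therefore extends to a line bundle on $\mathcal T$.

The morphism $G_V\to\N(V)\to\N(W)$ lands in the fixed locus of $\Gamma$, because it does so on the generic fiber. So it induces a morphism
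\[
\X\times_BG_V=(\widetilde\X\times_BG_V)/\Gamma\longrightarrow\mathcal T .
\]
Pulling back our line bundle gives a morphism $G_V\to\Pic_f$. On the generic fiber it is the identification of $A$ with the Picard variety of $S$ from Step II. Hence it factors through $G_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii): Given $A\subset V$, take $f$ as in Proposition \ref{P:real}. If $f$ is of N\'eron type, then $G_f$ is smooth, and we get a morphism $G_V\to G_f\to\N(A)$. It is inverse to $\N(A)\to G_V$, so $\N(A)\to\N(V)$ is a closed immersion.

In general, the composite $\N(A)^0\to G_V\to G_f$ is a translate of $s$ by Lemma \ref{L:ext}. So if $\rho_f$ has finite kernel, then so does $\N(A)_k\to\N(V)_k$.

(iii)$\Rightarrow$(i): Given $f$, take $J$ as in Proposition \ref{P:curve}. If $\N(A)\to\N(J)$ is a closed immersion, then $G_J=\N(A)$ and condition (d) of Theorem \ref{T:crit} holds. If $\N(A)\to\N(J)$ is quasi-finite, then $\rho_f$ has finite kernel, because $\N(A)^0\to\N(J)$ factors through $s$.
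\end{proof}

\section{The exact range in positive residue characteristic}\label{Sec5}

In this section $p>0$, the extension $K'/K$ is Galois of degree $m$, and $e'$ is the valuation of $p$ in $K'$. The extension is totally ramified, so $m$ divides $e'$ if $e'$ is finite. By Theorem \ref{B}, Theorem \ref{C} follows from Propositions \ref{P:pos} and \ref{P:neg} below.

\begin{fact}\label{F:ff}
Consider finite flat commutative group schemes over $R'$.
\begin{enumerate}[(i)]
\item\label{F:ff1} \cite[Prop.~3.3.2]{Ray74} Suppose $e'=p-1$. If a simple finite commutative $K'$-group killed by $p$ has more than one finite flat model, then it has exactly two, one \'etale and one multiplicative.
\item\label{F:ff2} \cite{TO} For every non-zero $a\in R'$ dividing $p$, there is a group scheme $\cG_a=\Spec R'[x]/(x^p-ax)$ with origin $x=0$. If $a\pi'^{\,p-1}$ also divides $p$, then $x\mapsto\pi'x$ is a homomorphism $\cG_a\to\cG_{a\pi'^{\,p-1}}$.
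\item\label{F:ff3} (Raynaud, \cite[Thm.~3.1.1]{BBM}) Every such group scheme is a closed subgroup of a projective abelian scheme over $R'$.
\end{enumerate}
\end{fact}

\begin{prop}\label{P:pos}
Let $A\subset V$ be abelian varieties over $K$, and suppose that $A_{K'}$ has semi-abelian reduction. Then $\N(A)\to\N(V)$ is a closed immersion if $e'<p-1$. It is quasi-finite if $K'=K$ or $e'=p-1$.
\end{prop}

\begin{proof}
Suppose $K'=K$. There is a homomorphism $V\to A$ whose restriction to $A$ is multiplication by a positive integer. This multiplication is quasi-finite on the semi-abelian variety $\N(A)_k^0$, so $\N(A)\to\N(V)$ is quasi-finite.

Now suppose $e'\leq p-1$. Then $K'/K$ is tame. Let $u:\N(A_{K'})\to\N(V_{K'})$ be the natural map. The composite
\[
\N(A)\longrightarrow\Res_{R'/R}\N(A_{K'})\xrightarrow{\ \Res u\ }\Res_{R'/R}\N(V_{K'})
\]
factors through $\N(V)$, and its first arrow is a closed immersion by Fact \ref{F:ner}\eqref{F:edi}. If $e'<p-1$, then $u$ is a closed immersion by Fact \ref{F:ner}\eqref{F:ex}. Hence so is $\N(A)\to\N(V)$.

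If $e'=p-1$, it suffices in the same way to show that $u$ is unramified. Let $\cG$ be the connected component of the zero section in the quasi-finite flat group $\N(A_{K'})^0[p]$. It is finite and flat over $R'$, and $\cG_k$ has the same Lie algebra as $\N(A_{K'})_k$. The closure $\cH$ of $\cG_{K'}$ in $\N(V_{K'})$ is the schematic image of $\cG$, so it is also finite and flat.

Take a Jordan--H\"older filtration of $\cG_{K'}$, and take its closures in $\cG$ and in $\cH$. The graded pieces of $\cG$ are connected, so they are not \'etale and have no non-zero map to an \'etale group. By Fact \ref{F:ff}\eqref{F:ff1}, they map isomorphically onto the graded pieces of $\cH$. Thus $\cG\cong\cH$, and $u$ is injective on the Lie algebras of both fibers.
\end{proof}

\begin{prop}\label{P:neg}
Suppose $e'\geq p-1$. There are abelian varieties $A\subset V$ over $K$, with good reduction over $K'$, such that $\N(A)\to\N(V)$ is not a closed immersion. If $e'\geq p$ and $K'\neq K$, they can be chosen so that this map is not quasi-finite.
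\end{prop}

\begin{proof}
Put $a=\pi'$ if $e'\geq p$, and $a=1$ if $e'=p-1$. Let
\[
\phi:\cG=\cG_a\longrightarrow\cH=\cG_{a\pi'^{\,p-1}}
\]
be the homomorphism of Fact \ref{F:ff}\eqref{F:ff2}. It is an isomorphism on the generic fiber and zero on the special fiber. Embed $\cG$ and $\cH$ in projective abelian schemes $\mathcal A$ and $\mathcal C$ over $R'$, and put
\[
\mathcal V=(\mathcal A\times\mathcal C)/\cG,
\]
where $\cG$ is embedded by $x\mapsto(x,-\phi(x))$. The kernel of $\mathcal A\to\mathcal V$ is
\[
\ker\phi=\Spec R'[x]/(x^p-ax,\ \pi'x).
\]
In particular $\mathcal A_{K'}\subset\mathcal V_{K'}$. Let $A\subset V$ be the Weil restrictions of these abelian varieties to $K$. They have good reduction over $K'$, since $K'/K$ is Galois. By Fact \ref{F:ner}\eqref{F:res}, their N\'eron models are $\Res_{R'/R}\mathcal A$ and $\Res_{R'/R}\mathcal V$.

\un{Case 1: $m=1$.} The kernel of $\N(A)_k\to\N(V)_k$ is $\cG_k\neq0$.

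\un{Case 2: $m\geq2$ and $e'\geq p$.} The kernel of $\N(A)(k)\to\N(V)(k)$ is
\[
(\ker\phi)(R'/\pi R')=\{x\in R'/\pi'^{\,m}R' : x^p=\pi'x=0\}=\pi'^{\,m-1}R'/\pi'^{\,m}R'.
\]
This set is infinite, so the map is not quasi-finite.

\un{Case 3: $m\geq2$ and $e'=p-1$.} Here $m$ divides $p-1$, and we may choose $\pi'$ with $\pi'^{\,m}=\pi$. The $R'$-points of the two N\'eron models are $\mathcal A(O)$ and $\mathcal V(O)$, where
\[
O=R'\otimes_RR'=R'[z]/(z^m-\pi'^{\,m}).
\]
Since $z^{p-1}=\pi'^{\,p-1}$, the element $z$ defines a point of $\cH(O)\subset\mathcal C(O)$. Let $v\in\mathcal V(O)$ be its image. Over $O[1/\pi]$ we have $z=\phi(x)$ with $x=z/\pi'$. So the generic point of $v$ is the image of the point $x$ of $\cG\subset\mathcal A$.

If $\N(A)\to\N(V)$ were a closed immersion, then $x$ would extend to a point of $\mathcal A(O)$, and hence to a point of $\cG(O)$. But $z/\pi'\notin O$.
\end{proof}

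\begin{remark}
For $p\neq3$, an abelian variety $A$ has semi-abelian reduction over $K(A[3])$, by Raynaud's criterion. So if $e$ is the valuation of $p$ in $K$, every regular degeneration with $p>1+e\,|\mathrm{GL}_{2g}(\Z/3\Z)|$ is of N\'eron type. This bound involves neither the relative dimension nor the singularities of the special fiber.
\end{remark}

\section{Degenerations of abelian varieties}\label{Sec6}

We first show how to move a family of line bundles from one model to another.

\begin{lemma}\label{L:det}
Let $\X\to B$ be a regular degeneration, and let $\X_0\to B$ be flat and projective with the same generic fiber. Let $S$ be a flat algebraic space, locally of finite type over $B$. For every line bundle $\mathcal L$ on $\X_0\times_BS$, there is a line bundle on $\X\times_BS$ with the same generic fiber.
\end{lemma}

\begin{proof}
Let $\mathcal W\subset\X\times_B\X_0$ be the closure of the diagonal of $\X_K$, with projections $a$ to $\X$ and $b$ to $\X_0$. The morphism $a$ is projective, and it has finite Tor-dimension because $\X$ is regular. The same holds for its flat base change $a_S$. Hence $Ra_{S*}b_S^*\mathcal L$ is a perfect complex on $\X\times_BS$. Its determinant is the required line bundle.
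\end{proof}

\begin{cor}\label{C:model}
Whether $f$ is of N\'eron type, or almost of N\'eron type, depends only on $\X_K$.
\end{cor}

\begin{proof}
If $f_1$ and $f_2$ have the same generic fiber, Lemma \ref{L:det} gives morphisms $G_{f_1}\to G_{f_2}$ and $G_{f_2}\to G_{f_1}$ extending the identity of $A$. By Lemma \ref{L:ext}, they are compatible with the maps $s$ up to translation. Now apply Theorem \ref{T:crit}.
\end{proof}

\begin{fact}[{K\"unnemann \cite[Thms.~3.5 and 4.6]{Kun}}]\label{F:kun}
After a finite extension of $K$, an abelian variety of dimension $g$ has a regular projective model, given by Mumford's construction, whose special fiber $X$ is a reduced divisor with strict normal crossings. Let $t$ be the toric rank. The dual complex of $X$ is a triangulation of a real torus of dimension $t$. The closed strata of $X$ are Zariski locally trivial bundles of smooth projective toric varieties over one abelian variety of dimension $g-t$. The projections are compatible with inclusions of strata, up to translation.
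\end{fact}

\begin{lemma}\label{L:kun}
The model of Fact \ref{F:kun} is of N\'eron type.
\end{lemma}

\begin{proof}
Consider the spectral sequence of the resolution
\[
0\to\cO_X\to\bigoplus_i\cO_{X_i}\to\bigoplus_{i<j}\cO_{X_i\cap X_j}\to\cdots .
\]
The term $E_2^{1,0}$ is the first cohomology of the dual complex with coefficients in $k$, so it has dimension $t$. For each component $Z$ of $X_i\cap X_j$, the map $H^1(X_i,\cO)\to H^1(Z,\cO)$ is an isomorphism of spaces of dimension $g-t$. As $X$ is connected, $E_2^{0,1}$ injects into $H^1(X_1,\cO)$. Hence $h^1(X,\cO_X)\leq g$, and equality holds by semicontinuity. Theorem \ref{T:zero} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $f:\X\to B$ be a regular projective model of $A^\vee$. It has a section, so it is a regular degeneration, and its Picard variety is $A$. Choose finite extensions $K\subset K_1\subset K_2$ such that $K_1/K$ is tame, $A_{K_1}$ has semi-abelian reduction, and $A^\vee_{K_2}$ has a model $f_2$ as in Fact \ref{F:kun}. Let $R_1\subset R_2$ be the valuation rings.

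Apply Lemma \ref{L:det} over $R_2$ to $f_2$, with $\X_0=\X\otimes R_2$ and $S=G_f^0\otimes R_2$. Since $G_{f_2}$ is smooth by Lemma \ref{L:kun}, we obtain morphisms
\[
G_f^0\otimes R_2\longrightarrow G_{f_2}\longrightarrow\N(A_{K_2})
\]
extending the identity of $A_{K_2}$. The composite preserves the zero section, and its source has connected fibers. So it lands in $\N(A_{K_2})^0$, which equals $\N(A_{K_1})^0\otimes_{R_1}R_2$ by Fact \ref{F:ner}\eqref{F:bc}.

This morphism is compatible with the descent data for $R_2/R_1$, because it is so on the generic fiber. It therefore descends to $G_f^0\otimes R_1\to\N(A_{K_1})$, which amounts to a morphism
\[
G_f^0\longrightarrow\Res_{R_1/R}\N(A_{K_1}).
\]
By Fact \ref{F:ner}\eqref{F:edi}, $\N(A)$ is a closed subscheme of the target, and it contains the image of the generic fiber. So the morphism factors through $\N(A)$, and condition (d) of Theorem \ref{T:crit} holds.

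Finally, a tamely ramified abelian variety has a regular projective model, by Bellardini--Smeets \cite[Cor.~1.3]{BS}. Applying Theorem \ref{T:exist} to such a model of $A^\vee$ gives the last assertion.
\end{proof}

\end{document}
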